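\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.3in]{geometry}

\newcommand{\T}[1]{\mathcal{T}_{#1}}
\newcommand{\C}[1]{\mathcal{C}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{result}[theorem]{Result}

\begin{document}

\title{Maximizing the mean subtree order by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tree is \emph{optimal} in a family if no member of the family has larger mean subtree order. We give short, self-contained proofs of the main results of Mol and Oellermann on optimal trees in $\T{n}$ and $\C{n}$, the trees and the caterpillars of order $n$. We first prove their \emph{Gluing Lemma}, in its strong form, by observing that the mean in question is a weighted average of two constants. It follows that, for $n\geq 4$, the neighbour of each leaf of an optimal tree has degree at least $3$. We then show that an optimal tree has $\mathrm{O}(\log_2 n)$ leaves and that an optimal caterpillar has $\Theta(\log_2 n)$ leaves, with explicit bounds at least as good as the original ones. The common tool is Jamison's inequality between the global and local means, which we also prove.
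\end{abstract}

\section{Introduction}

Jamison~\cite{j1} introduced the mean order of the subtrees of a tree, and showed that the path minimizes it among trees of a given order. He conjectured that it is always maximized by a caterpillar. Call a tree \emph{optimal} in a family if it maximizes the mean there, and write $\T{n}$ and $\C{n}$ for the families of trees and of caterpillars of order $n$. Mol and Oellermann~\cite{mo} proved that if $n\geq 4$ and $T$ is optimal in either family, then the neighbour of each leaf has degree at least $3$, and $T$ has $\mathrm{O}(\log_2 n)$ leaves. If $T$ is a caterpillar, they showed that it has $\Theta(\log_2 n)$ leaves.

Their principal tool is the \emph{Gluing Lemma}: when a rooted tree is attached to a path, the mean increases as the point of attachment moves towards the centre. They prove it by writing the mean as a rational function of that point, differentiating, regrouping the result into five terms, and finding the sign of each. A similar proof is given for block graphs in~\cite{bkmo}. We show that no such calculation is needed. Moving the point of attachment changes the \emph{number} of subtrees that use edges of both pieces, but does not change their \emph{mean order}. It remains only to see that these subtrees are larger than average, and this follows from Jamison's local-global inequality applied to the glued tree itself.

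The article is arranged as follows. In Section~\ref{Background}, we fix notation and prove the local-global inequality. In Section~\ref{Gluing}, we prove the Gluing Lemma and draw its consequences. In Section~\ref{Leaves}, we bound the number of leaves of an optimal tree by applying the local-global inequality at two further vertices, an internal one for the upper bound and a leaf for the lower bound. No result from the literature is assumed in these proofs. The descriptions in~\cite{mo} of optimal double stars, batons and bridges are not needed, and we do not reprove them.

\section{Background and Preliminaries}\label{Background}

We write $|S|$ for the order of a tree $S$. Subtrees are nonempty. The \emph{global mean} $M_T$ is the mean order of the subtrees of $T$, and the \emph{local mean} $M_{T,v}$ is the mean order of those containing the vertex $v$. For $|T|\geq 3$, the internal (non-leaf) vertices of $T$ induce a subtree called the \emph{stem}, and $T$ is a \emph{caterpillar} if its stem is a path.

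If a family of subtrees is divided into classes, then its mean order is a weighted average of the means of the classes. This principle and the following inequality both appear in Jamison's paper~\cite[Lemma 3.8 and Theorem 3.9]{j1}. We include a proof of the inequality, for which we claim no novelty.

\begin{result}\label{LG}
Every vertex $v$ of a tree $T$ satisfies $M_T\leq M_{T,v}$.
\end{result}

\begin{proof}
Root $T$ at $v$, and let $T_w$ consist of a vertex $w$ and its descendants. Let $N_w$ and $m_w$ be the number and the mean order of the subtrees of $T_w$ containing $w$. Grouping the subtrees of $T$ by their vertex nearest to $v$ shows that $M_T$ is a weighted average of the numbers $m_w$. As $m_v=M_{T,v}$, it suffices to prove that $m_p>m_w$ whenever $p$ is the parent of $w$.

A subtree of $T_p$ containing $p$ meets $T_w$ in the empty set or in one of the $N_w$ subtrees above, and these $N_w+1$ possibilities occur equally often. The paths of $T_w$ starting at $w$ show that $N_w\geq |T_w|\geq m_w$. Hence
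\[
m_p\geq 1+\frac{N_w\,m_w}{N_w+1}=m_w+1-\frac{m_w}{N_w+1}>m_w. \qedhere
\]
\end{proof}

We mention some related work that we do not use. Cambie, Wagner and Wang~\cite{cww} showed that the maximum of $M_T$ over $\T{n}$ is $n-2\log_2 n+\mathrm{O}(1)$. Haslegrave~\cite{has} and Vince~\cite{vince} extended the minimality of the path to connected induced subgraphs of arbitrary connected graphs. A proof of Jamison's caterpillar conjecture, relying on polynomial certificates, has recently been reported in~\cite[Supplementary Note 9]{jiang}.

\section{The Gluing Lemma}\label{Gluing}

The following statement is the Strong Gluing Lemma of~\cite{mo}.

\begin{lemma}[Gluing Lemma]\label{GL}
Let $v$ be a vertex of a tree $Q$ with $|Q|\geq 2$, and let $P:u_1\dots u_n$ be a path disjoint from $Q$, where $n\geq 3$. Form $T_s$ by identifying $v$ with $u_s$. Then $M_{T_i}<M_{T_j}$ whenever $1\leq i<j\leq \frac{n+1}{2}$. Since $T_s\cong T_{n+1-s}$, the mean is therefore largest when $u_s$ is central in $P$ and smallest when $u_s$ is an end of $P$.
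\end{lemma}

\begin{proof}
Call a subtree of $T_s$ \emph{special} if it contains $v$ and at least one other vertex of $Q$. The remaining subtrees are exactly those of $P$ and those of the forest $Q-v$, so their number $A$ and their mean order $\alpha$ do not depend on $s$.

Suppose that $Q$ has $B$ subtrees of order at least $2$ containing $v$, with mean order $\mu\geq 2$. A special subtree is the union of one of these with a path $u_a\dots u_b$, where $a\in\{1,\dots,s\}$ and $b\in\{s,\dots,n\}$ are chosen freely. The path adds $b-a$ vertices, which on average is $\frac{s+n}{2}-\frac{1+s}{2}=\frac{n-1}{2}$. So there are $s(n+1-s)B$ special subtrees, and their mean order $\beta=\mu+\frac{n-1}{2}$ does not depend on $s$ either. Thus
\begin{equation}\label{avg}
M_{T_s}=\frac{A\,\alpha+s(n+1-s)B\,\beta}{A+s(n+1-s)B}.
\end{equation}

The other subtrees containing $v$ are the paths $u_a\dots u_b$ themselves, whose mean order is $1+\frac{n-1}{2}<\beta$. Hence $\beta>M_{T_s,v}\geq M_{T_s}$ by Result~\ref{LG}, and so $\beta>\alpha$ by~\eqref{avg}. The weighted average~\eqref{avg} therefore increases strictly with $s(n+1-s)$, which increases strictly for $1\leq s\leq\frac{n+1}{2}$.
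\end{proof}

The next two statements are deduced from the lemma as in~\cite{mo}.

\begin{theorem}\label{Limbs}
Let $n\geq 4$, and let $T$ be optimal in $\T{n}$ or in $\C{n}$. Then the neighbour of each leaf of $T$ has degree at least $3$.
\end{theorem}

\begin{proof}
Otherwise some leaf $x$ has a neighbour $y$ of degree $2$, with second neighbour $v$. Then $T$ consists of $Q=T-\{x,y\}$, of order at least $2$, glued to an end of the path $vyx$. Replacing the edge $xy$ by $xv$ glues $Q$ to the centre of such a path instead, and so increases the mean. The new stem is the old stem with $y$ deleted, so a caterpillar remains a caterpillar. This contradicts optimality.
\end{proof}

Let $w$ be a leaf of a tree that is not a path, let $v$ be the nearest vertex of degree at least $3$, and let $u$ be a neighbour of $v$ off the $w$--$v$ path. Replacing the edge $uv$ by $uw$ produces a \emph{standard $1$-associate} of the tree. The following corollary is the answer given in~\cite{mo} to a question from~\cite{j1}.

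\begin{corollary}
Any tree $T$ other than a path has a standard $1$-associate with smaller mean. In particular, the path is the unique minimizer of the mean in $\T{n}$.
\end{corollary}

\begin{proof}
Root $T$ at a leaf, and let $v$ be a vertex of degree at least $3$ farthest from the root. Two of the branches below $v$, together with $v$, form a path $P$. The rest of $T$ is a tree $Q$ of order at least $2$, glued to $P$ at the internal vertex $v$. Detach one of the two branches from $v$ and reattach it to the leaf of the other. The result is a standard $1$-associate, in which $Q$ is glued to an end of a path of order $|P|$. Now apply Lemma~\ref{GL}.
\end{proof}

\section{The number of leaves in an optimal tree}\label{Leaves}

It is convenient here to count the vertices that a subtree omits, as is also done in~\cite{cww}. For a tree $T$ of order $n$, put $d_T=n-M_T$. Result~\ref{LG} says that, for every vertex $v$, \emph{the subtrees containing $v$ omit at most $d_T$ vertices on average}. Two choices of $v$ give the two bounds below. The first is due to Jamison~\cite{j1}. The second replaces the comparison in~\cite{mo} between a tree and its stem.

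\begin{lemma}\label{TwoBounds}
Let $T$ have $n\geq 3$ vertices and $\ell$ leaves. Then $d_T\geq \ell/2$. If $T$ is a caterpillar, then also $d_T\geq n/2^{\ell}$.
\end{lemma}

\begin{proof}
Let $v$ be an internal vertex. Deleting a given leaf $x$ maps the subtrees containing $v$ and $x$ injectively to those containing $v$ but not $x$. So each leaf is omitted by at least half of the subtrees containing $v$, and $d_T\geq \ell/2$.

If $T$ is a caterpillar, let $v$ instead be a leaf adjacent to an end of the stem. A subtree containing $v$ is determined by its number of stem vertices and its set of other leaves. There are thus at most $(n-\ell+1)2^{\ell-1}\leq (n-1)2^{\ell-1}$ such subtrees. They include one of each order $1,\dots,n$, so together they omit at least $\binom{n}{2}$ vertices. Dividing gives $d_T\geq n/2^{\ell}$.
\end{proof}

It remains to exhibit a caterpillar for which $d_T$ is small. The example, one of Jamison's \emph{batons}, and its three classes of subtrees are taken from~\cite{mo}. We estimate the contribution of each class directly, which avoids the exact formula for the mean.

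\begin{lemma}\label{Baton}
Let $n\geq 3$ and $s=\lceil 2\log_2 n\rceil$. Some caterpillar $T$ of order $n$ has $d_T<s+1$.
\end{lemma}

\begin{proof}
Suppose first that $n\geq 2s+2$. Form $T$ by attaching $s$ leaves to each of the ends $x,y$ of a path of order $m=n-2s$, and put $q=2^s\geq n^2$. We sum $n-s-|S|$ over all subtrees $S$.
\begin{itemize}
\item The $q^2$ subtrees containing both $x$ and $y$ have mean order $m+s=n-s$. They contribute $0$.
\item The $2(m-1)q$ subtrees containing exactly one of $x$ and $y$ have mean order $\frac{m+s}{2}=\frac{n-s}{2}$. They contribute $(m-1)(n-s)q\leq (n-1)nq$.
\item The other subtrees are paths, so there are at most $n^2\leq q$ of them. They contribute at most $nq$.
\end{itemize}
The sum is at most $n^2q\leq q^2$, which is less than the number of subtrees. Hence $d_T-s<1$.

If $n\leq 2s+1$, let $T$ be the star. The sum of $|S|-\frac{n-1}{2}$ over its subtrees is $2^{n-1}-\frac{(n-1)(n-3)}{2}\geq 2^{n-1}-\binom{n-1}{2}>0$, so $d_T<\frac{n+1}{2}\leq s+1$.
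\end{proof}

\begin{theorem}\label{Main}
Let $n\geq 3$, and let $T$ be optimal in $\T{n}$ or in $\C{n}$, with $\ell$ leaves. Then
\[
\ell<2\lceil 2\log_2 n\rceil+2.
\]
If $T$ is a caterpillar, then also
\[
\ell>\log_2\left(\frac{n}{2\log_2 n+2}\right).
\]
\end{theorem}

\begin{proof}
By optimality and Lemma~\ref{Baton}, we have $d_T<\lceil 2\log_2 n\rceil+1<2\log_2 n+2$. By Lemma~\ref{TwoBounds}, we have $\ell\leq 2d_T$, and $2^\ell\geq n/d_T$ if $T$ is a caterpillar.
\end{proof}

The upper bound is exactly that of~\cite{mo}. The lower bound is slightly stronger than the one given there, whose denominator is $3\log_2 n+3$.

\section{Concluding remarks}

Lemma~\ref{GL} and Theorems~\ref{Limbs} and~\ref{Main} give the main results of~\cite{mo} in full. We close with two further uses of the same arguments.

First, the proof of Lemma~\ref{GL} uses the fact that $Q$ is a tree only through Result~\ref{LG}. With connected induced subgraphs in place of subtrees, it therefore also derives the Vertex Gluing Lemma of~\cite{bkmo} from the local-global inequality for block graphs proved in that paper.

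Second, Mol and Oellermann ask whether an optimal tree $T$ in $\T{n}$ must have $\Theta(\log_2 n)$ leaves. In view of~\cite{cww,jiang} we claim no priority for the affirmative answer, but it takes only a few more lines. Let $n\geq 3$, root $T$ at one of its $\ell$ leaves $v$, and partition $T-v$ into $\ell-1$ descending paths, each ending at a leaf. A subtree $S$ containing $v$ is determined by how many vertices it omits from each of these paths. If there are $N$ such subtrees, then Result~\ref{LG} and the arithmetic-geometric mean inequality give
\[
N\left(\tfrac34\right)^{d_T}\leq\sum_{S\ni v}\left(\tfrac34\right)^{n-|S|}\leq\Bigl(\sum_{k\geq 0}\left(\tfrac34\right)^k\Bigr)^{\ell-1}=4^{\ell-1}.
\]
As in Lemma~\ref{TwoBounds}, we have $Nd_T\geq\binom{n}{2}$. Since $d_T<2\log_2 n+2$, we also have $(4/3)^{d_T}\leq 2^{d_T/2}<2n$. Together these yield $4^\ell>(n-1)/(2\log_2 n+2)$, so $\ell=\Omega(\log_2 n)$.

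\end{document}
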